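\documentclass[12pt]{article}
\usepackage{mathtools,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Zp}{\mathbb{Z}_{\ge 0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cZ}{\mathscr{Z}}
\DeclareMathOperator{\Sym}{Sym}
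\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\title{\bf Log-Concavity for Zonotopal Algebras\\ of Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
External zonotopal algebras, and the external bizonotopal algebras of Kirillov, Nenashev, Shapiro and Vaintrob, are generated by linear forms inside the monomial algebra of a matroid. We prove that \emph{every} subalgebra generated by linear forms in the monomial algebra of \emph{any} discrete polymatroid has a log-concave Hilbert function. The same holds for the central and superexternal versions of these algebras. The two extreme cases are the log-concavity of the numbers of independent sets of a matroid and of the $h$-vector of a representable matroid. The proof identifies the Hilbert function with a sequence of intersection numbers on a product of two Bergman fans.

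In particular, all $r$-bizonotopal algebras, including the internal ones, have log-concave Hilbert functions, as their inventors predicted. We also obtain a reciprocity law exchanging the matroid with the space of generators.
\end{abstract}

\section{Introduction}

Let $E$ be a finite set and let $\K$ be a field of characteristic zero. For $a\in\Zp^E$ and $S\subset E$, put $a(S)=\sum_{e\in S}a_e$ and $|a|=a(E)$, and denote the unit vectors by $\be_e$. A \emph{discrete polymatroid} is a finite nonempty set $P\subset\Zp^E$ that is closed under decreasing coordinates and has the \emph{augmentation property}: if $a,b\in P$ and $|a|<|b|$, then $a+\be_e\in P$ for some $e$ with $a_e<b_e$. After discarding unused coordinates, we always assume that $P$ contains every $\be_e$. The \emph{rank function} of $P$ is $\rho(S)=\max_{a\in P}a(S)$. The polymatroids contained in $\{0,1\}^E$ are the families of independent sets of loopless matroids.

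The \emph{monomial algebra} of $P$ is
\[
  \cE_P:=\K[x_e: e\in E]/(x^a: a\notin P).
\]
We regard a subspace $U\subset\K^E$ as a space of linear forms $\sum_e u_ex_e$, and write $\cA(P,U)$ for the subalgebra of $\cE_P$ generated by $U$.

For $P=\{0,1\}^E$ this is the external zonotopal algebra of~\cite{PSS,Wa}. Now let $E$ be the set of arrows of a graph $G$, let $P$ be the set of its partial orientations, and let $U$ be spanned by the sums of the arrows leaving each vertex. Then $\cA(P,U)$ is the external bizonotopal algebra introduced by Kirillov, Nenashev, Shapiro and Vaintrob~\cite{KNSV}.

Both algebras belong to families indexed by an integer~\cite{PS,HR,AP,KNSV}. In our setting the family is
\begin{equation}\label{eq:Z}
  \cZ^{(r)}(P,U):=\Sym U\big/\bigl(u^{\rho(\supp u)+r}: 0\ne u\in U\bigr),
\end{equation}
where $\supp u=\{e: u_e\neq0\}$ and $r$ is any integer for which the exponents are non-negative. The \emph{external}, \emph{central} and \emph{internal} algebras correspond to $r=1,0,-1$. Our main result is the following.

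\begin{theorem}\label{thm:main}
Let $P$ be a discrete polymatroid on $E$ and let $U\subset\K^E$ be any subspace.
\begin{enumerate}[(1)]
\item The algebra $\cA(P,U)$ is isomorphic to $\cZ^{(1)}(P,U)$.
\item For every $r\ge0$, the Hilbert function $h_k=\dim\cZ^{(r)}(P,U)_k$ satisfies
\[
  h_k^2\ge h_{k-1}h_{k+1}\qquad\text{for all }k\ge1.
\]
It depends only on $r$, $P$ and the matroid represented by $U$.
\end{enumerate}
\end{theorem}

The Hilbert function of an algebra generated in degree one has no internal zeros, so these sequences are also unimodal. For $r=1$ the inequality has an elementary restatement: \emph{for any linear forms $\ell_e$, $e\in E$, and any discrete polymatroid $P$, the sequence}
\begin{equation}\label{eq:elementary}
  h_k=\dim\Span\Bigl\{\prod_{e\in E}\ell_e^{a_e}: a\in P,\ |a|=k\Bigr\}
\end{equation}
\emph{is log-concave.}

The theorem joins two well-known results, in each of which one of the two pieces of data is trivial.
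\begin{itemize}
\item If $U=\K^E$ and $r=1$, then $h_k$ counts the elements of $P$ of degree $k$. For matroids, log-concavity is Mason's conjecture in its original form, proved by Adiprasito, Huh and Katz~\cite{AHK}. For polymatroids it follows from~\cite{BH} and~\cite{BLP}.
\item If $P=\{0,1\}^E$ and $r=0$, then $(h_k)$ is the $h$-vector of the matroid dual to that of $U$. Log-concavity is the representable case of Dawson's conjecture, proved by Huh~\cite{Hu}. The conjecture was proved for all matroids in~\cite{ADH,BST}.
\end{itemize}
In these cases $h_k$ can be read off from a single matroid or polymatroid. In general the products in~\eqref{eq:elementary} satisfy linear relations that depend on how two structures interact, and the Hilbert function is an invariant of the pair.

On the basis of computer experiments, the authors of~\cite[Section~5, (6)]{KNSV} asked for a proof that the Hilbert functions of bizonotopal algebras are log-concave. We prove this for every graph and every $r$, and also for all subalgebras generated by linear forms (Theorem~\ref{thm:bizon}). For general $U$, the hypothesis $r\ge0$ in Theorem~\ref{thm:main} cannot simply be dropped (Example~\ref{ex:negative}).

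The central step is Theorem~\ref{thm:degree}. It writes $h_k$ as a mixed intersection number of two nef classes on a product of two Bergman fans, one coming from $U$ and one from $P$. Log-concavity then follows from the Hodge--Riemann relations of~\cite{AHK,ADH}. The formula is symmetric in the two fans, and this gives a reciprocity law (Corollary~\ref{cor:recip}) which extends the fact that the dimension of a central zonotopal algebra is the number of bases.

\medskip
Several ingredients are taken from earlier work. Proposition~\ref{prop:duality} and Theorem~\ref{thm:dim} can be deduced from the vanishing theorem of Eur, Fink and Larson~\cite{EFL}, together with the Riemann--Roch formulas of~\cite{BEST,LLPP}. We give short direct proofs, the first of which follows the argument of Conca and Herzog~\cite{CH} for products of linear ideals. For such products the dimension formula is due to Conca and Tsakiris~\cite{CT}, and for $U=\K^E$ it is due to Postnikov~\cite{Po}. Crowley and Larson~\cite{CL} study the classical power ideals through sections of line bundles on augmented wonderful varieties. The bundles and the valuativity argument of Section~\ref{sec:hadamard} are those of Berget, Eur, Spink and Tseng~\cite{BEST}, and coordinatewise products of two linear spaces are central to the work of Berget and Fink~\cite{BF}. To our knowledge, Theorem~\ref{thm:degree} and the resulting inequalities for a general pair $(P,U)$ are new.

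\medskip
In Section~\ref{sec:alg} we describe the inverse systems of the algebras~\eqref{eq:Z} and prove part~(1) of Theorem~\ref{thm:main}. Section~\ref{sec:int} expresses their dimensions as intersection numbers, and Section~\ref{sec:lc} proves part~(2) and the reciprocity law. Section~\ref{sec:bizon} treats bizonotopal algebras and negative $r$. Section~\ref{sec:end} lists some open questions.

\section{Zonotopal algebras of a polymatroid}\label{sec:alg}

\subsection{Definitions and basic properties}

\subsubsection{Conventions and notation}

Put $d=\dim U$, and assume $d\ge1$. Let $V=U^*$, let $R=\Sym V$ be the ring of polynomial functions on $U$, and let $\ell_e\in V$ be the restriction of the $e$-th coordinate. Deleting an element $e$ with $\ell_e=0$ changes none of our algebras, so \emph{we assume that all $\ell_e$ are nonzero}. The forms $\ell_e$ then represent a loopless matroid of rank $d$, the \emph{matroid of $U$}.

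For $T\subset E$, let $V_T$ be the span of the $\ell_e$ with $e\in T$, and let $U_T\subset U$ be its annihilator. We call $T$ \emph{spanning} if $V_T=V$. For $F\in R$, let $\ord_TF$ be the largest $j$ such that $F$ lies in the $j$-th power of the ideal generated by $V_T$, with $\ord_T0=\infty$. Then
\[
  \ord_T(FF')=\ord_TF+\ord_TF'.
\]

A finite nonempty set $B\subset\Zp^E$ is \emph{M-convex} if, whenever $a,b\in B$ and $a_e<b_e$, there is an $f$ with $a_f>b_f$ and $a+\be_e-\be_f\in B$. Its elements have a common value of $|a|$, the \emph{degree} of $B$. Put
\[
  n_B(T):=\min_{a\in B}a(T).
\]
We use the following standard facts~\cite[Chapter~4]{Mu}. The function $n_B$ determines $B$. A Minkowski sum of M-convex sets is M-convex, and $n_{B+B'}=n_B+n_{B'}$. Finally, put $m=\rho(E)$. For $0\le k\le m$ the slice $P_k=\{a\in P:|a|=k\}$ is M-convex, and
\begin{equation}\label{eq:slice}
  n_{P_k}(T)=\max\bigl(0,\,k-\rho(E\setminus T)\bigr).
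\end{equation}

For $\emptyset\ne S\subset E$, let $\Delta_S=\{\be_e:e\in S\}$. Thus $n_{\Delta_S}(T)$ equals $1$ if $S\subset T$ and $0$ otherwise.

For $r\ge0$, the set $P^{+r}=\{a+b: a\in P,\ b\in\Zp^E,\ |b|\le r\}$ is a polymatroid whose rank function is $\rho+r$ on nonempty sets. Hence
\begin{equation}\label{eq:shift}
  \cZ^{(r)}(P,U)=\cZ^{(0)}(P^{+r},U).
\end{equation}

\subsubsection{Inverse systems}

To an M-convex set $B$ of degree $k$ we attach three spaces of polynomials:
\begin{align*}
  \cP_U(B)&:=\Span\{\ell^a: a\in B\}\subset R_k,\qquad\text{where }\ell^a=\textstyle\prod_e\ell_e^{a_e},\\
  \cD_U(B)&:=\{F\in R_k: \ord_TF\ge n_B(T)\text{ for all }T\subset E\},\\
  \cC_U(B)&:=\{F\in R_{k-1}: \ord_TF\ge n_B(T)\text{ for all non-spanning }T\subset E\}.
\end{align*}
The last one is defined for $k\ge1$. In the definition of $\cD_U(B)$, the conditions for spanning $T$ hold automatically.

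Let $u\in U$ act on $R$ as the directional derivative $\partial_u$. This gives a perfect pairing between $\Sym^kU$ and $R_k$.

\begin{lemma}\label{lem:inverse}
Under this pairing:
\begin{enumerate}[(1)]
\item $\cA(P,U)_k$ is dual to $\cP_U(P_k)$ for $0\le k\le m$;
\item $\cZ^{(1)}(P,U)_k$ is dual to $\cD_U(P_k)$ for $0\le k\le m$;
\item $\cZ^{(0)}(P,U)_k$ is dual to $\cC_U(P_{k+1})$ for $0\le k\le m-1$.
\end{enumerate}
All the other graded components of these algebras vanish.
\end{lemma}

\begin{proof}
The map $\Sym^kU\to\cE_P$ sends $u^k$ to $\sum_{a\in P_k}\binom{k}{a}\ell^a(u)\,x^a$. The powers $u^k$ span $\Sym^kU$, so the kernel is the annihilator of the polynomials $\ell^a$ with $a\in P_k$. This gives (1).

A vector $u$ lies in $U_T$ exactly when $\supp u\subset E\setminus T$. Since $\rho$ is monotone, the ideal in~\eqref{eq:Z} is generated by the spaces $\Sym^{\rho(E\setminus T)+r}U_T$, where $T$ runs over the non-spanning sets. Choose a basis of $V$ extending a basis of $V_T$. In these coordinates one sees that $F\in R_k$ is killed by $\Sym^jU_T$ if and only if $\ord_TF\ge k+1-j$. Therefore $\cZ^{(r)}(P,U)_k$ is dual to
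\[
  \{F\in R_k:\ord_TF\ge k+1-r-\rho(E\setminus T)\text{ for all non-spanning }T\}.
\]
By~\eqref{eq:slice} this gives (2) and (3). The condition for $T=\emptyset$ forces $F=0$ when $k\ge m+r$.
\end{proof}

The description of the ideal in this proof shows that the Hilbert functions do not change under field extensions. From now on we assume that $\K$ is algebraically closed.

\begin{example}
Let $G$ be a triangle. Replace $j$ of its edges by pairs of opposite arrows, and orient the remaining edges arbitrarily. Let $P$ consist of the sets containing at most one element over each edge. For each vertex $v$, take the sum of the arrows leaving $v$ and of the undoubled edges at $v$, the latter with their incidence signs. Let $U$ be the span of these three vectors. For $j=0,1,2,3$ the Hilbert functions of $\cA(P,U)$ are
\[
  (1,2,3,1),\qquad(1,3,5,2),\qquad(1,3,6,4),\qquad(1,3,6,7).
\]
The first belongs to the external zonotopal algebra of $G$ and the last to its external bizonotopal algebra.
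\end{example}

\subsection{Defining relations}

By Lemma~\ref{lem:inverse}, the next proposition implies that the natural surjection $\cZ^{(1)}(P,U)\to\cA(P,U)$ is an isomorphism. This is part~(1) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:duality}
For every M-convex set $B$ we have $\cP_U(B)=\cD_U(B)$.
\end{proposition}

\begin{proof}
Since $\ord_T\ell^a\ge a(T)$, we have $\cP_U(B)\subset\cD_U(B)$. We prove the reverse inclusion by induction on $d+k$, where $k$ is the degree of $B$. If $k=0$ or $d=1$, both spaces equal $R_k$. So let $k\ge1$, $d\ge2$ and $F\in\cD_U(B)$.

Let $E_0$ be the set of $e$ such that $a_e>0$ for some $a\in B$. Then $n_B(E_0)=k$, so $F\in\Sym^kV_{E_0}$. If $V_{E_0}\ne V$, we apply the induction hypothesis to the forms $\ell_e$, $e\in E_0$, in the smaller space $V_{E_0}$. We may therefore assume that $V_{E_0}=V$.

Choose $y\in V$ outside all the proper subspaces $V_T$, and put $U'=\ker y$. The forms $\ell_e$ remain nonzero on $U'$. Restriction to $U'$ does not decrease any $\ord_T$, so $F|_{U'}\in\cD_{U'}(B)=\cP_{U'}(B)$. Hence
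\[
  F=F_0+yF'\qquad\text{with }F_0\in\cP_U(B),\ F'\in R_{k-1}.
\]
If $T$ is non-spanning, then $\ord_Ty=0$, and therefore $\ord_TF'\ge n_B(T)$.

For $e\in E_0$, consider the M-convex set $B_e=\{a-\be_e:a\in B,\ a_e\ge1\}$ of degree $k-1$. We claim that $n_{B_e}(T)\le n_B(T)$ for all $T$. Take $a\in B$ with $a(T)=n_B(T)$. If $a_e\ge1$, then $a-\be_e\in B_e$. If $a_e=0$, exchange with an element of $B$ whose $e$-th coordinate is positive. This gives $a+\be_e-\be_f\in B$ for some $f\ne e$, so $a-\be_f\in B_e$. In both cases $B_e$ has an element below $a$, which proves the claim.

It follows that $F'\in\cD_U(B_e)$, and this space equals $\cP_U(B_e)$ by induction. Thus $\ell_eF'\in\cP_U(B)$ for every $e\in E_0$. As $y$ is a linear combination of these $\ell_e$, we get $yF'\in\cP_U(B)$.
\end{proof}

\subsection{Two exact sequences}

\begin{lemma}\label{lem:exact}
Let $B$ be M-convex, and let $S\subset E$ satisfy $\dim V_S\ge2$. Let $y\in V_S$ lie in no $V_T$ that fails to contain $V_S$, and put $U'=\ker y$. Then the sequence
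\begin{equation}\label{eq:ses1}
  0\to\cP_U(B)\xrightarrow{\ y\ }\cP_U(B+\Delta_S)\to\cP_{U'}(B+\Delta_S)\to0
\end{equation}
is exact. If $S=E$ and $B$ has positive degree, then so is
\begin{equation}\label{eq:ses2}
  0\to\cC_U(B)\xrightarrow{\ y\ }\cP_U(B)\to\cP_{U'}(B)\to0.
\end{equation}
\end{lemma}

\begin{proof}
The maps on the right are restrictions to $U'$. They are surjective, and their kernels consist of the elements divisible by $y$. We identify these using Proposition~\ref{prop:duality}.

The function $\ord_T$ depends only on $V_T$, and $n_B$ is monotone. So in the definition of $\cD_U$ it suffices to consider \emph{closed} sets $T$, those containing every $e$ with $\ell_e\in V_T$. For closed $T$, our choice of $y$ gives $\ord_Ty=n_{\Delta_S}(T)$. Hence $yF\in\cD_U(B+\Delta_S)$ if and only if $F\in\cD_U(B)$, which proves~\eqref{eq:ses1}.

If $S=E$, then $\ord_Ty=0$ for all non-spanning $T$. Hence $yF\in\cD_U(B)$ if and only if $F\in\cC_U(B)$, which proves~\eqref{eq:ses2}.
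\end{proof}

\section{Hilbert functions as intersection numbers}\label{sec:int}

\subsection{The permutohedral variety}

Let $X$ be the permutohedral variety of $E$. It is a smooth projective toric variety with torus $\TT=(\K^*)^E/\K^*$. For each nonempty $S\subset E$, the projection $[v]\mapsto[v_e]_{e\in S}$ extends to a morphism $X\to\PP(\K^S)$. Let $\eta_S$ be the pullback of the hyperplane class under this morphism, and put $\eta=\eta_E$. Let $W_U\subset X$ be the closure of $\PP(U)\cap\TT$. It has dimension $d-1$.

Each loopless matroid $N$ of rank $s$ on $E$ has a \emph{Bergman class} $[\Sigma_N]\in A_{s-1}(X)$, the Minkowski weight equal to one on the maximal cones of its Bergman fan and zero elsewhere. We recall three facts.
\begin{enumerate}[(a)]
\item If $N$ is the matroid of a subspace $\Lambda$, then $W_\Lambda$ meets the torus orbits of $X$ properly, and $[W_\Lambda]=[\Sigma_N]$; see~\cite{HK,BEST}.
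\item If $s\ge2$, then $\eta\cdot[\Sigma_N]$ is the Bergman class of the truncation of $N$ to rank $s-1$; see~\cite{HK}.
\item The indicator function of the base polytope of $N$ is an integer combination of indicator functions of base polytopes of Schubert matroids, each containing the base polytope of $N$; see~\cite{DF}. These matroids are therefore loopless of rank $s$, and they are representable over $\K$. Both the Bergman class and the indicator of the event ``a given generic linear functional is minimized at a given vertex'' are \emph{valuative}, that is, they respect such linear relations; see~\cite[Sections~5 and~7]{BEST}.
\end{enumerate}

For an M-convex set $B$, define integers $y_S(B)$ by M\"obius inversion from $n_B(T)=\sum_{\emptyset\neq S\subset T}y_S(B)$. Splitting them into positive and negative parts, $y_S(B)=y_S^+-y_S^-$, we obtain an equality of Minkowski sums
\begin{equation}\label{eq:signed}
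  B+\sum_Sy_S^-\Delta_S=\sum_Sy_S^+\Delta_S .
\end{equation}
Set
\[
  c(B):=\prod_{\emptyset\ne S\subset E}(1-\eta_S)^{-y_S(B)}\in A^*(X),
\]
and let $c_i(B)$ be its component of degree $i$. For a matroid $N$, we write $c(N)$ for the class attached to its set of bases.

\begin{theorem}\label{thm:dim}
For every M-convex set $B$,
\[
  \dim\cP_U(B)=\int_{W_U}\frac{c(B)}{1-\eta},
\]
and, if $B$ has positive degree,
\[
  \dim\cC_U(B)=\int_{W_U}c_{d-1}(B).
\]
\end{theorem}

\begin{proof}
For $d=1$ all four numbers equal $1$. Let $d\ge2$. Write $\varphi_U(B)$ and $\psi_U(B)$ for the two sides of the first formula, and assume by induction that they agree for subspaces of dimension $d-1$. We show that $\varphi_U-\psi_U$ does not change when $B$ is replaced by $B+\Delta_S$.

If $\dim V_S=1$, then $\cP_U(B+\Delta_S)=\ell_e\cP_U(B)$ for $e\in S$, and $\eta_S$ restricts to zero on $W_U$. So neither $\varphi_U$ nor $\psi_U$ changes.

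Suppose that $\dim V_S\ge2$. Let $y\in V_S$ be general and put $U'=\ker y$. The space $V_S$ is a base-point-free system of sections of $\eta_S$ on $W_U$. Hence the divisor of $y$ contains no component of $W_U\setminus\TT$, and on $W_U\cap\TT$ it is the reduced hyperplane $y=0$. Thus
\begin{equation}\label{eq:cut}
  \eta_S\cdot[W_U]=[W_{U'}].
\end{equation}
Since $c(B+\Delta_S)-c(B)=\eta_S\,c(B+\Delta_S)$, we obtain
\[
  \psi_U(B+\Delta_S)-\psi_U(B)=\psi_{U'}(B+\Delta_S).
\]
By~\eqref{eq:ses1} the same identity holds for $\varphi$, and the two right-hand sides agree by induction.

It now follows from~\eqref{eq:signed} that $\varphi_U-\psi_U$ takes the same value at $B$ and at $\{0\}$. As $\varphi_U(\{0\})=1=\int_{W_U}\eta^{d-1}$, the first formula is proved.

Finally, take $S=E$. By~\eqref{eq:ses2} and~\eqref{eq:cut},
\[
  \dim\cC_U(B)=\psi_U(B)-\psi_{U'}(B)=\int_{W_U}c(B).\qedhere
\]
\end{proof}

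\subsection{The coordinatewise product}\label{sec:hadamard}

In Theorem~\ref{thm:dim}, the class $c(P_k)$ depends on $k$ in a complicated way. We remove this difficulty by giving the polymatroid its own copy of $X$.

Choose a smooth projective toric variety $Y$, with a toric birational morphism $(p,q):Y\to X\times X$, on which the map
\[
  \TT\times\TT\to\PP(\K^E),\qquad([v],[t])\mapsto[v_et_e]_{e\in E},
\]
extends to a morphism. Let $H$ be the pullback of the hyperplane class under this morphism, and put $\alpha=p^*\eta$ and $\beta=q^*\eta$. The classes $H$, $\alpha$ and $\beta$ are nef.

\begin{proposition}\label{prop:push}
If $N$ is a loopless matroid of rank $s$ on $E$, then for all $i\ge0$
\[
  p_*\bigl(H^{s-1+i}\cdot q^*[\Sigma_N]\bigr)=c_i(N).
\]
The same holds with $p$ and $q$ interchanged.
\end{proposition}

\begin{proof}
We first describe $c(N)$ at the fixed points of $X$. Let $(\K^*)^E$ act on $\K^E$ with weights $\tau_e$. Let $\cS_S$ be the equivariant line subbundle of $X\times\K^E$ whose fiber at $[v]\in\TT$ is spanned by $\sum_{e\in S}v_e\be_e$. Its first Chern class is $-\eta_S$, so $\prod_Sc(\cS_S)^{-y_S(N)}$ is an equivariant lift of $c(N)$.

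A fixed point of $X$ corresponds to a chamber of generic linear functionals. The fiber of $\cS_S$ there is the coordinate line of the vertex of $\Delta_S$ minimizing these functionals. Minimizing vertices add under Minkowski sums. By~\eqref{eq:signed}, our lift of $c(N)$ therefore restricts at the fixed point to
\begin{equation}\label{eq:fixed}
  \prod_{e\in I}(1+\tau_e)^{-1},
\end{equation}
where $I$ is the minimizing basis of $N$. Equivariant classes on $X$ are determined by their restrictions to the fixed points. By~(c), both sides of the proposition are valuative in $N$, and it is enough to treat the matroid of a subspace $\Lambda\subset\K^E$.

The Pl\"ucker coordinates of the subspace $v\cdot\Lambda$ are constant multiples of the monomials $\prod_{e\in I}v_e$, where $I$ runs over the bases of $N$. The fan of $X$ refines the normal fan of the base polytope. So there is an equivariant subbundle $\cS\subset X\times\K^E$ of rank $s$ with fiber $v\cdot\Lambda$ at $[v]\in\TT$. Its fiber at a fixed point is the coordinate subspace of the minimizing basis. Comparison with~\eqref{eq:fixed} gives $c(\cS)^{-1}=c(N)$.

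Let $Z\subset Y$ be the closure of $\TT\times(\PP(\Lambda)\cap\TT)$. The map $q$ sends each torus orbit onto a torus orbit, with equidimensional fibers. By~(a), the part of $q^{-1}(W_\Lambda)$ outside $\TT\times\TT$ has dimension less than $\dim Z$. Hence $q^*[\Sigma_N]=[Z]$.

The map $(v,t)\mapsto(v,vt)$ sends $Z$ birationally onto the bundle of lines $\PP(\cS)\subset X\times\PP(\K^E)$, and $H$ is the pullback of $c_1(\mathcal O_{\PP(\cS)}(1))$. Therefore $p_*(H^{s-1+i}[Z])$ is the $i$-th Segre class of $\cS$, which is the degree $i$ component of $c(\cS)^{-1}$. The argument is symmetric in $p$ and $q$.
\end{proof}

\subsection{The Hilbert function}

We first note that polymatroids can be replaced by matroids. Let $\widetilde E$ contain $\rho(e)$ copies of each $e\in E$. Declare a subset of $\widetilde E$ independent if its vector of multiplicities lies in $P$. By the augmentation property this defines a loopless matroid $\widetilde P$, and every element of $P$ occurs as such a vector. Embed $U$ in $\K^{\widetilde E}$ by repeating coordinates.

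The sets $P_k$ and $\widetilde P_k$ give the same products $\ell^a$, so $\cP_U(P_k)=\cP_U(\widetilde P_k)$. The same is true on hyperplanes of $U$. By~\eqref{eq:ses2}, or trivially if $d=1$, the spaces $\cC_U(P_k)$ and $\cC_U(\widetilde P_k)$ have equal dimension. Hence, by Lemma~\ref{lem:inverse},
\begin{equation}\label{eq:lift}
  \dim\cZ^{(0)}(P,U)_k=\dim\cZ^{(0)}(\widetilde P,U)_k\qquad\text{for all }k.
\end{equation}

\begin{theorem}\label{thm:degree}
Let $N$ be a loopless matroid of rank $m$ on $E$, and let $M$ be the matroid of $U$. Put $\omega=p^*[\Sigma_M]\cdot q^*[\Sigma_N]$. Then, for $0\le k\le m-1$,
\begin{equation}\label{eq:degree}
  \dim\cZ^{(0)}(N,U)_k=\int_YH^{\,k+d-1}\,\beta^{\,m-1-k}\cdot\omega .
\end{equation}
\end{theorem}

\begin{proof}
Let $N_{k+1}$ be the truncation of $N$ to rank $k+1$. By Lemma~\ref{lem:inverse}, Theorem~\ref{thm:dim} and~(a), the left-hand side equals $\int_Xc_{d-1}(N_{k+1})\cdot[\Sigma_M]$. By Proposition~\ref{prop:push} and the projection formula, this is
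\[
  \int_YH^{k+d-1}\cdot p^*[\Sigma_M]\cdot q^*[\Sigma_{N_{k+1}}].
\]
It remains to use~(b), which gives $[\Sigma_{N_{k+1}}]=\eta^{m-1-k}[\Sigma_N]$.
\end{proof}

\section{Log-concavity and reciprocity}\label{sec:lc}

\subsection{Log-concavity}

The class $\omega$ is the Minkowski weight equal to one on the maximal cones of the subfan of the fan of $Y$ supported on $\Sigma_M\times\Sigma_N$. This subfan is simplicial and quasi-projective, of dimension $D=d+m-2$.

Bergman fans satisfy the hard Lefschetz theorem and the Hodge--Riemann relations~\cite{AHK}. These properties pass to products and to other simplicial quasi-projective fans with the same support, and they imply their mixed versions~\cite[Theorem~1.6 and Section~5]{ADH}. We need only the following consequence of the mixed relations in degree one: for nef divisor classes $\xi,\zeta,\theta_1,\dots,\theta_{D-2}$ on $Y$, with $\Theta=\theta_1\cdots\theta_{D-2}$,
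\begin{equation}\label{eq:AF}
  \Bigl(\int_Y\xi\zeta\,\Theta\cdot\omega\Bigr)^2\ \ge\ \int_Y\xi^2\,\Theta\cdot\omega\ \int_Y\zeta^2\,\Theta\cdot\omega .
\end{equation}

This yields a statement stronger than Theorem~\ref{thm:main}(2), in which the space of generators also varies.

\begin{theorem}\label{thm:array}
Let $P$ be a discrete polymatroid of rank $m$ and let $r\ge0$. For $0\le i\le d-1$, let $U^i\subset U$ be a general subspace of codimension $i$, and put $h_k^i=\dim\cZ^{(r)}(P,U^i)_k$. Then
\[
  (h_k^i)^2\ge h_{k-1}^i\,h_{k+1}^i,\qquad
  (h_k^i)^2\ge h_k^{i-1}\,h_k^{i+1},\qquad
  (h_k^i)^2\ge h_{k-1}^{i-1}\,h_{k+1}^{i+1}
\]
whenever all the terms are defined.
\end{theorem}

\begin{proof}
By~\eqref{eq:shift} and~\eqref{eq:lift}, we may assume that $r=0$ and that $P$ is a matroid $N$, whose rank we again denote by $m$. By~\eqref{eq:cut} we have $[W_{U^i}]=\eta^i[W_U]$. So Theorem~\ref{thm:degree} gives
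\[
  h_k^i=\int_Y\alpha^i\,\beta^{\,m-1-k}\,H^{\,k+d-1-i}\cdot\omega\qquad(0\le k\le m-1),
\]
while $h_k^i=0$ for $k\ge m$. If one of the terms in an inequality has lower index at least $m$, then the right-hand side of that inequality is zero. Otherwise the three inequalities are instances of~\eqref{eq:AF}, with $(\xi,\zeta)$ equal to $(\beta,H)$, $(\alpha,H)$ and $(\alpha,\beta)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(1) follows from Proposition~\ref{prop:duality}. The inequality in part~(2) is the first inequality of Theorem~\ref{thm:array} with $i=0$. By~\eqref{eq:shift}, \eqref{eq:lift} and~\eqref{eq:degree}, the Hilbert function depends on $U$ only through its matroid.
\end{proof}

Statement~\eqref{eq:elementary} follows from Lemma~\ref{lem:inverse}(1), after discarding the zero forms and taking $V$ to be the span of the remaining ones.

\subsection{Reciprocity}

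In the definition of $\cZ^{(0)}(N,U)$, the matroid $N$ and the subspace $U$ play different roles. In the class $\omega$ they play the same role.

\begin{corollary}\label{cor:recip}
Let $U,\Lambda\subset\K^E$ be subspaces with loopless matroids $M$ and $N$, of ranks $d$ and $m$. Let $\lambda_e$ be the coordinate forms on $\Lambda$. Then
\begin{enumerate}[(1)]
\item $\dim\cZ^{(0)}(N,U)_{m-1}=\dim\cZ^{(0)}(M,\Lambda)_{d-1}$;
\item $\dim\cZ^{(0)}(N,U)=\dim\Span\bigl\{\prod_{e\in I}\lambda_e: I\text{ is a basis of }M\bigr\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both sides of (1) equal $\int_YH^{d+m-2}\cdot\omega$; for the right-hand side, apply Theorem~\ref{thm:degree} with the two factors of $X\times X$ interchanged.

For (2), push~\eqref{eq:degree} forward along $q$. By Proposition~\ref{prop:push},
\[
  \dim\cZ^{(0)}(N,U)_k=\int_{W_\Lambda}\eta^{m-1-k}c_k(M).
\]
The sum over $k$ is $\int_{W_\Lambda}c(M)/(1-\eta)$. By Theorem~\ref{thm:dim}, this is the right-hand side of (2).
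\end{proof}

For $\Lambda=\K^E$, part~(2) says that the dimension of the central zonotopal algebra is the number of bases of $M$.

\section{Bizonotopal algebras and negative $r$}\label{sec:bizon}

Let $G$ be a graph, possibly with loops and multiple edges. For a set $S$ of vertices, let $\kappa_S$ be the number of edges with at least one end in $S$. For an integer $r\ge-\min_v\kappa_v$, the \emph{$r$-bizonotopal algebra} $\cB_G^{(r)}$ of~\cite{KNSV} is the quotient of $\K[z_v:v\in V(G)]$ by all monomials of degree $\kappa_S+r$ in the variables indexed by $S$, for all nonempty $S$.

\begin{theorem}\label{thm:bizon}
For every graph $G$ and every $r\ge-\min_v\kappa_v$, the Hilbert function of $\cB_G^{(r)}$ is log-concave and unimodal. The same is true for every subalgebra of $\cB_G^{(r)}$ generated by elements of degree one.
\end{theorem}

\begin{proof}
If $\kappa_v+r=0$ for some $v$, the algebra is zero. Otherwise put $f(S)=\kappa_S+r-1\ge0$ for nonempty $S$. The nonzero monomials of $\cB_G^{(r)}$ are indexed by
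\[
  Q=\{a\in\Zp^{V(G)}: a(S)\le f(S)\text{ for all nonempty }S\}.
\]
By Theorem~\ref{thm:main}, it suffices to show that $Q$ is a discrete polymatroid. We use the uncrossing argument of Edmonds~\cite{Ed}.

Let $a,b\in Q$ with $|a|<|b|$, and call a nonempty set $S$ \emph{tight} if $a(S)=f(S)$. The function $\kappa$ is submodular. So if $S$ and $T$ are tight and intersect, then
\[
  a(S\cup T)+a(S\cap T)=f(S)+f(T)\ge f(S\cup T)+f(S\cap T),
\]
and $S\cup T$ is tight. Hence the maximal tight sets are disjoint. On each of them, $b(S)\le f(S)=a(S)$. Since $|a|<|b|$, some vertex $v$ lies in no tight set and satisfies $a_v<b_v$. Then $a+\be_v\in Q$.
\end{proof}

\begin{remark}
Once $Q$ is known to be a polymatroid, the statement about the whole algebra $\cB_G^{(r)}$ can also be deduced from~\cite{BH,BLP}. The statement about subalgebras uses Theorem~\ref{thm:main} with a general $U$.
\end{remark}

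Reciprocity gives a description of the dimension of the central algebra, which was asked for in~\cite[Section~5, (1)]{KNSV}. It is also an instance of Postnikov's duality for bipartite graphs~\cite{Po}. A formula in terms of forests appears in~\cite{KNSV2}.

\begin{corollary}
Let $G$ have no isolated vertices. Then $\dim\cB_G^{(0)}$ is the number of distinct multisets of edges obtained by choosing one incident edge at each vertex.
\end{corollary}

\begin{proof}
Let $E$ be the set of pairs (vertex, incident edge). Let $U\subset\K^E$ consist of the functions that depend only on the vertex, and let $\Lambda$ consist of those that depend only on the edge. If $u\in U$ is nonzero exactly over the vertex set $S$, then $\supp u$ has rank $\kappa_S$ in the matroid $N$ of $\Lambda$. The $\kappa_S$-th powers of such vectors span the forms of degree $\kappa_S$ in the variables indexed by $S$. Hence $\cZ^{(0)}(N,U)=\cB_G^{(0)}$.

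A basis of the matroid of $U$ chooses one edge at each vertex, and the forms $\lambda_e$ are independent variables indexed by the edges. Now apply Corollary~\ref{cor:recip}(2).
\end{proof}

Theorem~\ref{thm:bizon} allows negative $r$. For a general pair $(P,U)$ this is not possible.

\begin{example}\label{ex:negative}
Let $\Gamma$ be the join of $K_{127}$ with three disjoint copies of $K_7$. Its numbers of independent sets of each size are $1,148,147,343$; examples of this kind go back to~\cite{AMSE}. Let $U=\K^{V(\Gamma)}$. Let $u_1,\dots,u_n$ be the unit vectors together with the vectors $\be_v+\be_w$ for the edges $vw$.

For each $j$, take two copies of a basis of the annihilator of $u_j$ in $U^*$. These $2n$ blocks of forms embed $U$ in a space $\K^E$. Let $P$ consist of the sets containing at most one element of each block. Then $\rho(\supp u)=2n-2$ if $u$ is proportional to some $u_j$, and $\rho(\supp u)=2n$ for all other $u\neq0$.

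For $r=4-2n$, the ideal in~\eqref{eq:Z} is generated by the squares $u_j^2$ and by fourth powers. The squares generate the ideal $(x_v^2,\ x_vx_w:vw\in E(\Gamma))$, which already contains every form of degree four. So $\cZ^{(r)}(P,U)$ has Hilbert function $1,148,147,343$, which is not even unimodal.
\end{example}

\section{Concluding remarks}\label{sec:end}

Our results leave the following questions open.

\begin{enumerate}[(1)]
\item Is the Hilbert function of the internal algebra $\cZ^{(-1)}(P,U)$ always log-concave? This holds for $P=\{0,1\}^E$ by~\cite{Hu,ADH}, and for $U=\K^E$ by the proof of Theorem~\ref{thm:bizon}. Example~\ref{ex:negative} needs a very negative $r$.

\item The right-hand side of~\eqref{eq:degree} makes sense, and is log-concave in $k$, for any two loopless matroids $M$ and $N$. Is it the Hilbert function of a natural algebra when $M$ is not representable?

\item If $U$ is a direct sum of subspaces with disjoint supports, then $\cA(P,U)$ is multigraded. Does its homogenized multigraded Hilbert series become Lorentzian, in the sense of~\cite{BH}, after normalization?

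\item The Hilbert series of the external and central zonotopal and bizonotopal algebras of a connected graph all come from the loopy polynomial~\cite{KNSV2}, and Theorem~\ref{thm:main} covers them simultaneously. We have not determined which other specializations of that polynomial are log-concave, a question also raised in~\cite{KNSV}.
\end{enumerate}

\end{document}
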